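\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Prescribed numbers of positive and negative bubbles]
{Nodal solutions with prescribed numbers of positive and negative bubbles for slightly subcritical elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$-\Delta u=|u|^{2^*-2-\e}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,$$
where $\e>0$ is small and $\Omega\subset\R^N$ is a bounded domain which is star-shaped or generic. Given $p,m\ge2$, we find solutions with $p$ positive and $m$ negative bubbles at $p+m$ distinct points, without any symmetry assumption. This holds for all $N\ge3$ if $p+m\le6$, and for all but finitely many $N$ otherwise. If $\Omega$ is also symmetric about an axis, we obtain for every $N\ge3$ any even number of bubbles with alternating signs on that axis.
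\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{eq1}
-\Delta u=|u|^{2^*-2-\e}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,
\end{equation}
in a bounded domain $\Omega\subset\R^N$, $N\ge3$, where $2^*=\frac{2N}{N-2}$ and $\e\to0^+$. We look for solutions close to a signed sum of the \emph{bubbles}
$$U_{\e,\lambda,\xi}(x)=(N(N-2))^{\frac{N-2}4}\bigg(\frac{\lambda\e^{\frac1{N-2}}}{\lambda^2\e^{\frac2{N-2}}+|x-\xi|^2}\bigg)^{\frac{N-2}2}.$$

Least energy solutions have a single bubble \cite{han,rey}. Positive solutions with several bubbles were analysed by Bahri, Li and Rey \cite{blr}, and Grossi and Takahashi \cite{gt} showed that a convex domain has none. As for nodal solutions, every smooth domain carries one with a positive and a negative bubble \cite{bmp}, as well as towers of bubbles at one point \cite{pw,mp}. Bartsch, D'Aprile and Pistoia \cite{bdp} found four alternating bubbles on the axis of a symmetric domain satisfying a convexity condition. They asked what happens for other numbers of bubbles and for more general domains. In the ball there are solutions with one positive and two negative bubbles \cite{ball}. Rago, Vaira and Wu \cite{rvw} recently proved that a central positive bubble in the ball can be surrounded by a regular polygon of $m\ge3$ negative ones exactly when $m=3$ and $N\ge13$. For the Brezis--Nirenberg problem in dimension four, several symmetric nodal patterns are built in \cite{prv}, where the case of three or more points without symmetry is listed as open.

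Here we remove the symmetry and prescribe the number of bubbles of each sign. We write the Dirichlet Green's function of $\Omega$, suitably normalized, as
$$G(x,y)=|x-y|^{2-N}-H(x,y).$$
A \emph{null configuration} consists of $n\ge1$ distinct points $\xi_i\in\Omega$ and numbers $q_i\neq0$ such that $P=\sum_jq_jG(\cdot,\xi_j)$ satisfies
\begin{equation}\label{null}
P(x)=q_i|x-\xi_i|^{2-N}+O(|x-\xi_i|^2)\quad\hbox{as }x\to\xi_i,\qquad i=1,\dots,n.
\end{equation}
We shall use the following assumptions.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^N$ is a bounded domain of class $\mathcal C^2$.
\item[(A2)] $(x_1,-x')\in\Omega$ whenever $(x_1,x')\in\Omega$, where $x'\in\R^{N-1}$.
\item[(R$_k$)] There is no null configuration with fewer than $k$ points.
\end{itemize}
Condition (R$_k$) holds for all $k$ in every star-shaped domain, hence in every convex one. If $\Omega$ is any smooth bounded domain, it holds for all $k$ in $\{x\in\Omega:\dist(x,\partial\Omega)>t\}$ for almost every small $t$ (Lemma \ref{generic}). It is a signed analogue of the condition, used in \cite{blr}, that $0$ be a regular value of the least eigenvalue of the interaction matrix.

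\begin{theorem}\label{th1}
For every $k\ge4$ there is an integer $N_k$, with $N_4=N_5=N_6=3$, having the following property. Let $N\ge N_k$, let $\Omega$ satisfy {\rm(A1)} and {\rm(R$_k$)}, and let $a_1,\dots,a_k\in\{-1,1\}$ contain each sign at least twice. Then for all small $\e>0$ problem \eqref{eq1} has a solution
\begin{equation}\label{shape}
u_\e=\sum_{i=1}^ka_iU_{\e,\lambda_i^\e,\xi_i^\e}+o(1)\quad\hbox{uniformly in }\overline\Omega,
\end{equation}
where, for some $c>0$ independent of $\e$,
\begin{equation}\label{sep}
c<\lambda_i^\e<1/c,\qquad\dist(\xi_i^\e,\R^N\setminus\Omega)>c,\qquad|\xi_i^\e-\xi_j^\e|>c\quad(i\ne j).
\end{equation}
\end{theorem}

For alternating bubbles on an axis no restriction on $N$ is needed.

\begin{theorem}\label{th2}
Let $N\ge3$, let $k\ge4$ be even, and let $\Omega$ satisfy {\rm(A1)} and {\rm(A2)}. Let $\Gamma$ be a component of $\Omega\cap\R e_1$ and assume {\rm(R$_k$)} for configurations contained in $\Gamma$. Then for all small $\e>0$ there is a solution satisfying \eqref{shape} and \eqref{sep}, with $a_i=(-1)^{i+1}$ and with $\xi_1^\e,\dots,\xi_k^\e$ in increasing order on $\Gamma$.
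\end{theorem}

The main theorem of \cite{bdp} is the case $k=4$ under (A1), (A2) and
\begin{itemize}
\item[(A3)] $H(x,x)$ is convex on $\Gamma$, and $(x-y)\cdot\nabla_xG(x,y)<0$ for $x\ne y$ in $\Gamma$.
\end{itemize}
Since (A3) implies (R$_4$) on $\Gamma$ (Lemma \ref{generic}), Theorem \ref{th2} contains that result.

The proofs start from the usual finite-dimensional reduction. We construct a linking for the reduced functional, using a set on which the attraction between bubbles of equal sign is dominated by the repulsion between the others. The idea of obtaining such a set by tying together the scales of opposite bubbles comes from \cite{bdp}. The main obstacle to compactness is a collapsing cluster whose internal interactions cancel; we call its limit a \emph{balanced configuration}. We show that a balanced configuration is never collinear and has at least seven points. We cannot exclude larger ones. However, in high dimension each of them forces about $2N$ positive eigenvalues in the Hessian, whereas our linking is designed to give critical points with only about $N$.

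One would like Theorem \ref{th1} to hold with $N_k=3$ for all $k$ and without (R$_k$). We do not prove this, and for $k\ge7$ our $N_k$ is not explicit. In any dimension the proof does give the conclusion if $|\sum_ia_i|\le N-1$ and there is no balanced configuration with at most $k$ points.

Section 2 recalls the reduction and improves the expansion of the energy to the $\mathcal C^2$ topology. Section 3 studies balanced configurations, and Section 4 contains the min-max argument. The facts we need about the Green's function are in Appendix A.

Throughout, $s=N-2$, $\sigma=s/2$ and $r_{ij}=|\xi_i-\xi_j|$. For sequences we omit the running index and pass to subsequences without notice, so that the quantities being compared have finite or infinite limits.

\section{The reduced functional}

Fix the signs $a_i$ and let
$$\M=\{z=(\Lambda,\xi)\in(0,\infty)^k\times\Omega^k:\ \xi_i\ne\xi_j\hbox{ for }i\ne j\}.$$
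With $q_i=a_i\Lambda_i$ we set
\begin{gather*}
E=\sum_{i<j}q_iq_jr_{ij}^{-s},\qquad Q=\sum_{i,j}q_iq_jH(\xi_i,\xi_j)-2E,\\
\Psi=\frac12Q-\sum_i\log\Lambda_i.
\end{gather*}
Observe that \eqref{null} says precisely that $(q,\xi)$ is a critical point of $Q$.

Let $\Lambda_i^2=c_N\lambda_i^s$, with a suitable constant $c_N>0$. Put $U_i=U_{\e,\lambda_i,\xi_i}$ and $V_z=\sum a_i\mathcal PU_i$, where $\mathcal P$ is the projection onto $H_0^1(\Omega)$. Let $Z_{i\alpha}$, $0\le\alpha\le N$, be the functions $\lambda_i\partial_{\lambda_i}U_i$ and $\lambda_i\e^{1/s}\partial_{\xi_i^\alpha}U_i$, and let $\mathcal K_z$ be the span of their projections. The energy is
$$I_\e(u)=\frac12\int_\Omega|\nabla u|^2-\frac1{2^*-\e}\int_\Omega|u|^{2^*-\e}.$$
We use the following known reduction; see \cite{bmp}, \cite[Section 2]{bdp}, and \cite{mp0} for the linear theory.

\begin{proposition}\label{red}
On each compact subset of $\M$, for small $\e$, there is a $\mathcal C^1$ map $z\mapsto\phi_z\in\mathcal K_z^\perp$ with $\nabla I_\e(V_z+\phi_z)\in\mathcal K_z$ and with the following properties, uniformly in $z$.
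\begin{itemize}
\item[(i)] $\|\phi_z\|+\|\nabla I_\e(V_z)\|=o(\sqrt\e)$ in $H^1_0(\Omega)$, and the restriction of the form $I_\e''(V_z+\phi_z)$ to $\mathcal K_z^\perp$ has a uniformly bounded inverse.
\item[(ii)] If $z$ is critical for $J_\e(z):=I_\e(V_z+\phi_z)$, then $V_z+\phi_z$ solves \eqref{eq1}. The function $J_\e$ is invariant under the orthogonal symmetries of $\Omega$.
\item[(iii)] There are constants $C_\e$ and $\omega_N>0$ such that $\tilde J_\e:=(J_\e-C_\e)/(\omega_N\e)\to\Psi$ in $\mathcal C^1$.
\end{itemize}
\end{proposition}

These solutions satisfy \eqref{shape}. Indeed, $\mathcal PU_i=U_i+O(\sqrt\e)$, and the function $\tilde\phi(x)=\sqrt\e\,\phi_z(\e^{1/s}x)$ obeys
$$|\Delta\tilde\phi|\le C(1+|\tilde\phi|^{2^*-2})|\tilde\phi|+C\e|\log\e|,\qquad\|\tilde\phi\|_{2^*}=o(\sqrt\e).$$
Moser iteration on unit balls gives $\|\tilde\phi\|_\infty=o(\sqrt\e)$, that is, $\|\phi_z\|_\infty\to0$.

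As we are going to use Morse indices, we need one more derivative in (iii).

\begin{lemma}\label{c2}
$\tilde J_\e\to\Psi$ in $\mathcal C^2_{loc}(\M)$.
\end{lemma}

\begin{proof}
Fix $z^0\in\M$ and small disjoint balls $B_i$ centred at $\xi_i^0$. For $z$ near $z^0$ choose diffeomorphisms $T_z$ of $\Omega$, smooth in $z$ and equal to the identity near $\partial\Omega$, with $T_{z^0}=id$ and
$$T_zx=\xi_i+(\lambda_i/\lambda_i^0)(x-\xi_i^0)\quad\hbox{on }B_i.$$
Put $R_zu=|\det DT_z|^{1/2^*}u\circ T_z$. On $B_i$ the functions $R_zU_i$ and $R_zZ_{i\alpha}$ do not depend on $z$. Consequently
$$b_z=\e^{-1/2}(R_zV_z-V_{z^0})\in H_0^1(\Omega),\qquad
\ell_z(v)=\Big(\int_\Omega U_i^{2^*-2}Z_{i\alpha}R_z^{-1}v\Big)_{i,\alpha}$$
are bounded together with their $z$-derivatives, uniformly in $\e$. Also $\ell_z$ has a uniformly bounded right inverse, because the $\mathcal PZ_{i\alpha}$ are almost orthogonal. Define
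$$\mathcal L(z,\psi,\gamma)=\e^{-1}I_\e\big(R_z^{-1}(V_{z^0}+\sqrt\e\,\psi)\big)-\gamma\cdot\ell_z(\psi-b_z).$$
Then $J_\e(z)/\e$ is the value of $\mathcal L(z,\cdot)$ at a critical point $w_z=(\psi_z,\gamma_z)$, where $\psi_z=b_z+\e^{-1/2}R_z\phi_z$. By (i), $w_z$ and the inverse of $\mathcal L_{ww}$ at $w_z$ are uniformly bounded.

Change variables by $T_z$ in $I_\e$. On $B_i$ the parameter $z$ enters only through the factor $(\lambda_i/\lambda_i^0)^{\e\sigma}$ in front of the nonlinear term, and the derivatives of this factor are $O(\e)$. Outside the balls the coefficients are smooth in $z$, and $V_{z^0}$ is $O(\sqrt\e)$ in $H^1$. Therefore all second derivatives of $\mathcal L$ are bounded and H\"older continuous on bounded sets, uniformly in $\e$. By the implicit function theorem the same is true of
$$D^2J_\e/\e=\mathcal L_{zz}-\mathcal L_{zw}\mathcal L_{ww}^{-1}\mathcal L_{wz}.$$
The lemma follows from (iii) and the Arzel\`a--Ascoli theorem.
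\end{proof}

\section{Balanced configurations}

We use the light cone model of M\"obius geometry. On $\R\times\R^d\times\R$ consider the Lorentzian form
$$[(t,x,u),(t',x',u')]=tu'+t'u-2x\cdot x'.$$
The future light cone consists of the positive multiples of $V(x)=(1,x,|x|^2)$, $x\in\R^d$, and of $V(\infty)=(0,0,1)$. A \emph{configuration} is a family of $n\ge2$ pairwise non-proportional vectors $v_i$ in this cone. We put $x_{ij}=[v_i,v_j]$, which is positive for $i\ne j$.

Borrowing a term from rigidity theory \cite{con}, we call a symmetric matrix $W\ne0$ a \emph{stress} if $\sum_jW_{ij}v_j=0$ for all $i$. We denote by $\nu(W)$ the number of its negative eigenvalues. The configuration is \emph{$\tau$-balanced} if, for some signs $a_i$, it has a stress with
$$W_{ij}=(a_ia_j-\tau)\,x_{ij}^{-\sigma-1}\qquad(i\ne j).$$
For $\tau=0$ we simply say \emph{balanced}.

After a Lorentz transformation we may write $v_i=V(\xi_i)/\delta_i$, so that $x_{ij}=r_{ij}^2/(\delta_i\delta_j)$. Given a stress, put $y_{ij}=W_{ij}x_{ij}$. The matrix $W_{ij}/(\delta_i\delta_j)$ has off-diagonal entries $y_{ij}/r_{ij}^2$ and annihilates $1$, $\xi$ and $|\xi|^2$. It follows that stresses correspond to the nonzero symmetric solutions of
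\begin{equation}\label{bal}
\sum_{j\ne i}y_{ij}=0,\qquad\sum_{j\ne i}y_{ij}\frac{\xi_i-\xi_j}{r_{ij}^2}=0\qquad\forall i,
\end{equation}
and that $W$ is congruent to the quadratic form
\begin{equation}\label{form}
\W(u)=-\sum_{i<j}y_{ij}\frac{(u_i-u_j)^2}{r_{ij}^2}.
\end{equation}

\begin{proposition}\label{main}
Let $v_1,\dots,v_n$ be balanced, with stress $W$. Then:
\begin{itemize}
\item[(i)] the $v_i$ span a space of dimension at least $4$;
\item[(ii)] $n\ge7$;
\item[(iii)] for every $k$ there is $N_k'$ such that $\nu(W)\ge2$ if $n\le k$ and $N\ge N_k'$.
\end{itemize}
\end{proposition}

Part (i) is related to the Pfaffians of collinear central configurations, whose positivity is proved in \cite{joh}. We give a direct argument.

\subsection{Proof of (i) and (ii)}
If (i) fails, we may take $d=1$. Both signs occur by \eqref{bal}. Move $\infty$ into a gap between two opposite signs on the circle $\R\cup\{\infty\}$. Then we may assume $\xi_1<\dots<\xi_n$ and $q_1>0>q_n$, where $q_i=a_i\delta_i^\sigma$.

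Let $c$ maximize $q_1+\dots+q_c$; then $c<n$. The sums $q_i+\dots+q_c$ are nonnegative, and positive for $i=1$. The sums $q_{c+1}+\dots+q_j$ are nonpositive, and negative for $j=n$. Summation by parts gives
$$\sum_{i\le c}q_ie^{t\xi_i}>0>\sum_{j>c}q_je^{-t\xi_j}\qquad(t>0).$$
Integrating the product against $t^s\,dt$ we get $\sum_{i\le c<j}q_iq_jr_{ij}^{-s-1}<0$. But the second equations in \eqref{bal}, added over $i\le c$, say that this sum vanishes. This proves (i).

Suppose now $n\le6$. By (i), $\rank W\le n-4$. The matrix $X=(x_{ij})$ has zero diagonal and satisfies $XW=0$. If $\rank W=1$, then $x_{ij}=c_ic_j$ for $i\ne j$, so $X$ is invertible, which is absurd. Hence $n=6$, $\rank W=2$ and $\dim\ker X\ge2$.

Write $a_ia_jW_{ij}=\langle f_i,f_j\rangle$ with $f_i\in\R^2$ and a nondegenerate symmetric form. These numbers are positive for $i\ne j$. So $0$ is not a convex combination of three of the $f_i$, as one sees by pairing with a fourth. Thus, in a suitable basis, $f_i$ is a positive multiple of $(1,t_i)$, and we may assume $t_1\le\dots\le t_6$. Put $B(t,t')=\langle(1,t),(1,t')\rangle$ and $\beta=1/(\sigma+1)$. Since $\dim\ker X\ge2$, there is $z\ne0$ with
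$$z_1=0,\qquad\sum_{j\ne i}B(t_i,t_j)^{-\beta}z_j=0\quad\forall i.$$
Let $l=6$ if $B(t_6,t_6)>0$, and $l=5$ otherwise. Then $B$ is positive at the corners of $[t_1,t_l]\times[t_2,t_6]$, hence on the whole rectangle. The function $F(t)=\sum_{j\ge2}B(t,t_j)^{-\beta}z_j$ satisfies
$$\operatorname{sign}F(t_i)=\operatorname{sign}z_i\qquad(i\le l).$$
If $l=5$, then $t_5<t_6$ and the form is indefinite. In either case equal $t_i$ carry equal signs, so they can be merged when we count sign changes.

For $t_*$ slightly smaller than $t_1$ we have
$$B(t,t')=(t-t_*)B(t_*,t')\Big(\frac1{t-t_*}+\psi(t')\Big),$$
where $\psi$ is strictly monotone, and decreasing if the form is indefinite. The kernel $(x+y)^{-\beta}$ is strictly totally positive. Hence so is $B^{-\beta}$, after reversing the order of one variable in the definite case.

We apply the variation diminishing theorem \cite[Theorem 3.3]{pin}. Let $S^-$ count sign changes with zeros discarded, and let $S^+$ be the largest count obtainable by giving signs to the zeros. The theorem says that
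$$S^+(F(t_1),\dots,F(t_l))\le S^-(z),$$
and that, for a strictly totally positive kernel, equality forces the last signs of the two sequences to agree. Since $z_1=0$ and $(z_1,\dots,z_5)\ne0$, the left side is at least $S^-(z_1,\dots,z_l)+1$. This is a contradiction if $l=6$. If $l=5$ it forces equality and $z_5z_6<0$, so the last signs disagree. This proves (ii).

\subsection{A blow-up lemma}
The next lemma is used both for (iii) and in Section 4. Consider convergent sequences of at most $k$ distinct points $\xi_i\in\R^d$, numbers $\delta_i>0$ and weights $y_{ij}=y_{ji}$. Assume that
\begin{equation}\label{pack}
x_{ij}:=\frac{r_{ij}^2}{\delta_i\delta_j}\ge1,\qquad y_{ij}\to0\ \hbox{ whenever }x_{ij}\to\infty.
\end{equation}
An index is \emph{light} if $\delta_i\to0$ and \emph{heavy} otherwise. Heavy points have distinct limits. A pair is \emph{active} if $y_{ij}\not\to0$. A \emph{test field} is a sequence of scalars or vectors $X_i\to0$ which vanish for heavy $i$ and satisfy $|X_i-X_j|\le Cr_{ij}$. The form $\W$ is defined by \eqref{form}.

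\begin{lemma}\label{blow}
Assume that, for all light $i$ and all vector test fields $X$,
\begin{equation}\label{abal}
\sum_{j\ne i}y_{ij}\to0,\qquad\sum_{j<l}y_{jl}\frac{(X_j-X_l)\cdot(\xi_j-\xi_l)}{r_{jl}^2}\to0.
\end{equation}
Assume also that $r_{ij}\to0$ for some active pair. Then:
\begin{itemize}
\item[(a)] Some of the indices label a configuration with $[v_i,v_j]=\lim x_{ij}$ and with a stress satisfying $W_{ij}=\lim y_{ij}/x_{ij}$ for $i\neq j$. If the $\xi_i$ lie on a fixed line, it spans at most three dimensions.
\item[(b)] There are scalar test fields $u^1,\dots,u^{\nu(W)}$ whose Gram matrix for $\W$ tends to $-Id$. There is a subspace $L\subset\R^d$, $\dim L<k$, containing the limit direction of $\xi_i-\xi_j$ for every active pair with $(u_i^\alpha-u_j^\alpha)/r_{ij}\not\to0$ for some $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Active pairs have $r_{ij}^2\asymp\delta_i\delta_j$. Let $(1,2)$ be a shortest active pair, with $\delta_1\ge\delta_2$. Move $\xi_1$ to the origin and divide all $\xi_i$ and $\delta_i$ by $r_{12}$. We work in these variables, where $\delta_1\delta_2\asymp1$. Let $A$ be the set of indices for which $\xi_i$ stays bounded.

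Suppose $j\in A$, $\delta_j\to0$, and $(j,l)$ is active with $l\ne1$. Then $r_{jl}\ge1$, so $r_{1l}\le Cr_{jl}$ and $x_{1l}\le Cx_{jl}\delta_j/\delta_1\to0$, against \eqref{pack}. Thus such a $j$ has no active partner except possibly $1$. If $\delta_1\to\infty$, this applies to $j=2$ and contradicts the first relation in \eqref{abal}.

Hence $\delta_1\asymp\delta_2\asymp1$. By \eqref{pack}, $\delta_j$ is bounded for $j\in A$, so all these indices were light before rescaling. Let $B=\{j\in A:\delta_j\not\to0\}$. The points of $B$ have distinct limits $\bar\xi_j$, and no index of $A\setminus B$ belongs to an active pair.

If $l\notin A$ has an active partner in $B$, then $\delta_l\asymp|\xi_l|^2\to\infty$. Two such indices would give $x_{ll'}\to0$, so there is at most one. We call it $\infty$ and put $\bar\xi_\infty=\infty$. If there is none, the terms involving it are omitted below. For $i\in B\cup\{\infty\}$ the vectors $V(\xi_i)/\delta_i$ converge to positive multiples $v_i$ of $V(\bar\xi_i)$.

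Let $T$ be the matrix on $B$ with zero row sums and off-diagonal entries $\lim y_{ij}/r_{ij}^2$. Put $T_{i\infty}=T_{\infty i}=\lim y_{i\infty}$. We extend any function on $B$ by giving its value at $i$ to every index with limit point $\bar\xi_i$, and the value $0$ to the remaining indices. After undoing the rescaling, the extension is a test field. So \eqref{abal} gives $\sum_{j\in B}T_{ij}\bar\xi_j=0$, and then
$$\sum_{j\in B}T_{ij}V(\bar\xi_j)+T_{i\infty}V(\infty)=0\qquad(i\in B).$$
Pair the last component with $1$ and with $\bar\xi_i$. By the symmetry of $T$ we find $\sum_{i\in B}T_{\infty i}=0$ and $\sum_{i\in B}T_{\infty i}\bar\xi_i=0$. Thus a suitable choice of $T_{\infty\infty}$ makes $T$ a stress of the vectors $V(\bar\xi_i)$. A diagonal congruence gives $W$ and proves (a).

The kernel of $T$ contains a vector with nonzero entry at $\infty$. Hence the block of $T$ on $B$ has $\nu(W)$ negative eigenvalues. The extensions of the corresponding eigenvectors, suitably normalized, satisfy (b), with $L$ spanned by the differences of the $\bar\xi_i$, $i\in B$.
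\end{proof}

\subsection{Proof of (iii)}
We begin with an observation:
\begin{equation}\label{trace}
\hbox{if a stress has $W_{ij}=0$ whenever $i\ne j$ and $x_{ij}\ne1$, then $\nu(W)\ge1$.}
\end{equation}
Indeed, pairing the $i$-th stress equation with $v_i$ gives $\sum_{j\ne i}W_{ij}=0$. The sum of the stress equations then reads $\sum_iW_{ii}v_i=0$. If $W$ were positive semidefinite, its diagonal would vanish, and so would $W$.

Suppose that (iii) fails. Then there are balanced configurations of fixed size with $\sigma\to\infty$ and $\nu(W)\le1$, and we may take $d=k$. Multiplying all $v_i$ by one factor, we arrange $\min x_{ij}=x_{12}=1$. By Lorentz transformations we keep $v_1,v_2$ fixed, and we choose $\infty$ different from all limit directions of the $v_i$. Now $\xi_i$, $\delta_i$ and $y_{ij}=a_ia_jx_{ij}^{-\sigma}$ converge, \eqref{pack} holds, and $1,2$ are heavy. A \emph{group} is the set of all indices with a given limit point.

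\medskip
\noindent{\bf Removing the light points.}
Let $i$ be heavy, with group $A$. For $j\in A$ multiply the second equation in \eqref{bal} by $\xi_j-\xi_i$, and add. This shows that the sum of the weights of the pairs inside $A$ tends to $0$. A pair joining two groups is inactive unless both its indices are heavy. Hence, adding \eqref{bal} over $A$, we see that the limits of the heavy points and of their weights satisfy \eqref{bal}. By \eqref{trace} there is a fixed vector $u^0$, constant on each group, with $\W(u^0)\to-1$.

Let $\eta$ be the largest $|y_{ij}|$ over the pairs containing a light index. We claim that $\eta\le1/\sigma$. If not, apply Lemma \ref{blow} with the weights $y_{ij}/\eta$ on these pairs and $0$ on the others. Its active pairs have $x_{ij}^{-\sigma}\ge c/\sigma$, so $x_{ij}\to1$ and $r_{ij}\to0$. By \eqref{trace} we obtain a test field $u^1$ with $\W(u^1)=-\eta(1+o(1))$. Only pairs which join two groups and contain a light index contribute to $\W(u^0,u^1)$, so this term is $o(\eta)$. Thus $\W$ is negative definite on a plane, a contradiction.

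Adding the second equations in \eqref{bal} over groups again, we conclude that the heavy points alone satisfy \eqref{bal} up to $O(1/\sigma)$. Their form \eqref{form} differs by $O(1/\sigma)$ from a restriction of $\W$. We discard the light points and add $C/\sigma$ to the diagonal. This leaves convergent vectors $v_i$ and bounded symmetric matrices, again called $W$, with
$$W_{ij}=a_ia_jx_{ij}^{-\sigma-1}\ (i\ne j),\qquad\sum_jW_{ij}v_j=O(1/\sigma),\qquad\nu(W)\le1.$$
Put $w_i=W_{ii}$, $\theta=\max|w_i|$ and $\one=(1,\dots,1)$. Since $0\le x^{-\sigma-1}(x-1)\le1/\sigma$ for $x\ge1$, the computation proving \eqref{trace} gives
\begin{equation}\label{diag}
W\one=w+O(1/\sigma),\qquad\sum_iw_iv_i=O(1/\sigma).
\end{equation}

\medskip
\noindent{\bf Case 1: $\theta\sigma\to\infty$.}
Let $\bar w=\lim w/\theta$ and $\bar v_i=\lim v_i$. Then $\sum\bar w_i\bar v_i=0$, so $\bar w$ has entries of both signs. Pairing with $\bar v_i$, where $\bar w_i<0$, shows that at least two entries are negative. Let $M_+$ and $M_-$ be the sums of the positive and negative parts of $\bar w$.

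If $\bar w_i,\bar w_j<0$ and $i\neq j$, then $\nu(W)\le1$ implies $W_{ij}^2\ge w_iw_j\ge\sigma^{-2}$, whence $x_{ij}\to1$. The same pairing therefore yields
\begin{equation}\label{MM}
M_--|\bar w_i|\ge M_+\qquad\hbox{if }\bar w_i<0.
\end{equation}
In particular $\one^TW\one/\theta\to M_+-M_-<0$. Since $\nu(W)\le1$, the matrix
$$W'=W-\frac{(W\one)(W\one)^T}{\one^TW\one}$$
is positive semidefinite. By \eqref{diag}, $W'_{ii}/\theta\to\bar w_i+\bar w_i^2/(M_--M_+)$ for every $i$. If $\bar w_i<0$, this limit is nonpositive by \eqref{MM}, hence zero. For such $i$ the Cauchy--Schwarz inequality gives $W'_{ij}=o(\theta)$ for all $j$, that is,
$$W_{ij}/\theta\to-\bar w_i\bar w_j/(M_--M_+).$$
Choose distinct $i,j,l$ with $\bar w_i,\bar w_j<0<\bar w_l$. We obtain $W_{ij}W_{il}W_{jl}<0$, whereas this product has the sign of $(a_ia_ja_l)^2$.

\medskip
\noindent{\bf Case 2: $\theta=O(1/\sigma)$.}
Let $A$ be the matrix with zero diagonal and $A_{ij}=x_{ij}^{-\sigma-1}$. All its eigenvalues but the least are at least $-C/\sigma$. Their sum is zero, and by the Perron--Frobenius theorem the largest one dominates the modulus of the least. Hence the intermediate eigenvalues are $O(1/\sigma)$, and
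$$A=ff^T-gg^T+O(1/\sigma).$$
Here $f\ge0$ and $g$ are eigenvectors for the extreme eigenvalues, which have modulus at least $A_{12}=1$. Consequently
\begin{equation}\label{fg}
\sum_ia_if_iv_i=O(1/\sigma),\quad\sum_ia_ig_iv_i=O(1/\sigma),\quad|g_i|=f_i+O(\sigma^{-1/2}).
\end{equation}

Split the indices into $I=\{g_i\ge0\}$ and $I'=\{g_i<0\}$. For distinct indices in the same class, $A_{ij}=O(\sigma^{-1/2})$, so
$$x_{ij}\ge1+\kappa,\qquad\kappa:=\frac{\log\sigma}{3\sigma}.$$
For indices in different classes, $f_if_j\le A_{ij}+O(1/\sigma)$, so $f_if_j(x_{ij}-1)=O(1/\sigma)$.

Put $b=\sum_If_iv_i$ and $\mu=\sum_If_i$, and define $b',\mu'$ in the same way with $I'$. Since $A_{12}=1$, both $\mu$ and $\mu'$ stay away from zero. Write $b=b_++b_-$ and $\mu=\mu_++\mu_-$ according to the sign $a_i$. Then $[b_\pm,b']=\mu_\pm\mu'+O(1/\sigma)$. By \eqref{fg}, $b_+-b_-=O(\sigma^{-1/2})$, and so $\mu_+-\mu_-=O(\sigma^{-1/2})$. It follows that
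$$[b,b]=4[b_+,b_-]+O(1/\sigma)\ge\mu^2(1+\kappa)-C/\sigma,$$
and similarly for $b'$. The reverse Cauchy--Schwarz inequality gives
$$[b,b][b',b']\le[b,b']^2=\mu^2\mu'^2+O(1/\sigma).$$
Thus $\kappa=O(1/\sigma)$, which is false. The proof of Proposition \ref{main} is complete.

\section{A min-max argument: proof of Theorems \ref{th1} and \ref{th2}}

For $k\ge7$ set $N_k=\max\{N_k',4k\}$. We treat the two theorems together. For Theorem \ref{th1} let $D=N$ and $\M_*=\M$. For Theorem \ref{th2} let $D=1$, identify $\R^D$ with $\R e_1$, and let $\M_*$ consist of the elements of $\M$ whose points are in increasing order on $\Gamma$. By symmetry, critical points on $\M_*$ are critical on $\M$.

Replacing $u$ by $-u$ and relabelling, we may assume that there are $p\ge2$ positive signs and that
$$a_i=(-1)^{i+1}\quad(i\le2p),\qquad a_i=-1\quad(i>2p).$$
In all our cases $0\le k-2p\le D-1$. We give $\M$ the metric
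$$\sum_i\frac{d\Lambda_i^2}{\Lambda_i^2}+\sum_iH(\xi_i,\xi_i)^{2/s}|d\xi_i|^2+\sum_{i<j}\frac{|d\xi_i-d\xi_j|^2}{r_{ij}^2}.$$
It is complete by Lemma \ref{green}, and it respects the symmetry. For $\tau\in[0,1)$ put
$$Q_\tau=Q+2\tau\sum_{i<j}\Lambda_i\Lambda_jr_{ij}^{-s},\qquad\Psi_\tau=\frac12Q_\tau-\sum_i\log\Lambda_i.$$
The \emph{coindex} of a critical point is the number of positive eigenvalues of its Hessian. We shall prove the following properties.
\begin{itemize}
\item[(P1)] There is a submanifold $K$ without boundary, closed in $\M_*$, such that $\dim K=D+2k-p$ and $\inf_K\Psi>-\infty$.
\item[(P2)] There are a compact manifold with corners $\Sigma$, with $\dim\Sigma=\operatorname{codim}K$, and a smooth map $\gamma:\Sigma\to\M_*$ which meets $K$ exactly once, transversally, and satisfies $\max_{\partial\Sigma}\Psi\circ\gamma<\inf_K\Psi$.
\item[(P3)] For almost every $\tau$, $\Psi_\tau$ satisfies the Palais--Smale condition on $\M_*$. Given $c_1<c_2$, there is a compact set $\mathcal C\subset\M_*$ which, for all small $\tau\ge0$, contains every critical point of $\Psi_\tau$ with level in $[c_1,c_2]$ and coindex at most $\dim K$.
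\end{itemize}

Let us deduce the theorems. Choose $c_1,c_2$ with
$$\max_{\partial\Sigma}\Psi\circ\gamma<c_1<\inf_K\Psi,\qquad\max_\Sigma\Psi\circ\gamma<c_2.$$
Take a smooth cut-off $0\le\chi\le1$ with compact support, equal to $1$ near $\mathcal C$, and set
$$F=\chi\tilde J_\e+(1-\chi)\Psi_\tau.$$
For small $\e$ and $\tau$ the function $F$ satisfies the same inequalities, and for almost every $\tau$ it satisfies the Palais--Smale condition. The intersection number with $K$ shows that $\gamma$ defines a nonzero class in
$$H_{\dim\Sigma}(\{F\le c_2\},\{F\le c_1\};\mathbb Z_2).$$
Hence $F$ has a critical point with level in $[c_1,c_2]$ and coindex at most $\dim K$. This is the usual Morse index estimate, cf.\ \cite{ls}: otherwise a $\mathcal C^2$-small Morse perturbation would have only critical points of index less than $\dim\Sigma$ in this strip, and its homology in that degree would vanish.

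By (P3) the critical point lies in the support of $\chi$. There $F\to\Psi$ in $\mathcal C^2$ as $\e,\tau\to0$, by Lemma \ref{c2}. The coindex cannot increase in the limit, so all accumulation points of these critical points lie in $\mathcal C$. Thus for small $\e$ and $\tau$ we have $F=\tilde J_\e$ near the critical point, and Proposition \ref{red} gives the required solution.

\subsection{Definition of $K$ and proof of (P1)}
We first ignore $\Omega$ and allow the points to be anywhere in $\R^D$. Inversion about $\xi_1$ gives the coordinates $\xi_1$, $\Lambda_1$ and
$$\zeta_i=\frac{\xi_i-\xi_1}{r_{1i}^2}\ne0,\qquad\mu_i=\Lambda_ir_{1i}^{-s}\qquad(i\ge2).$$
In these coordinates we have, term by term,
\begin{equation}\label{Einv}
E=\Lambda_1\sum_{i\ge2}a_i\mu_i+\sum_{2\le i<j}a_ia_j\mu_i\mu_j|\zeta_i-\zeta_j|^{-s}.
\end{equation}
Define $K_\infty$ by the conditions
\begin{align*}
&\zeta_i=t_ie_1\quad(2\le i\le2p),&&t_2>t_3>\dots>t_{2p}>0,\\
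&\zeta_i=\zeta_{2p-1}+\rho_ie_{i-2p+1}\quad(i>2p),&&\rho_i>0,\\
&\mu_{2j-1}=\mu_{2j}\quad(2\le j<p),&&\mu_{2p-1}=\textstyle\sum_{i\ge2p}\mu_i.
\end{align*}
This is a closed submanifold of dimension $D+2k-p$. It is invariant under translations and dilations of $\xi$ and under scaling of $\Lambda$. We put $K=K_\infty\cap\M_*$.

On $K$ the indices $i\ge3$ form neutral blocks: the pairs $\{2j-1,2j\}$, $2\le j<p$, and the leftmost block $\{2p-1,\dots,k\}$. They do not contribute to the first sum in \eqref{Einv}. On the axis, at distance $t$ to the right of its positive point, the potential of a block is a positive combination of functions
$$t^{-s}-|te_1-\rho\omega|^{-s},\qquad|\omega|=1,\quad\omega\cdot e_1\le0.$$
These are positive and decreasing. Hence each block interacts negatively with the index $2$ and with every pair on its right.

In the last block the negative points lie in mutually orthogonal directions from $\zeta_{2p-1}$. With $\rho_{2p}=t_{2p-1}-t_{2p}$ this gives
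$$\sum_{2p\le i<j}\frac{\mu_i\mu_j}{|\zeta_i-\zeta_j|^s}\le\sum_{2p\le i<j}\mu_i\mu_j\frac{\rho_i^{-s}+\rho_j^{-s}}2\le\frac12\mu_{2p-1}\sum_{i\ge2p}\mu_i\rho_i^{-s}.$$
For $i>2p$ we have $\rho_i\le|\zeta_i|$, so $\mu_{2p-1}\mu_i\rho_i^{-s}\ge\mu_i^2|\zeta_i|^{-s}=\Lambda_i^2r_{1i}^{-s}$. Since $H$ is a positive semidefinite kernel and $\Omega$ is bounded, we obtain
$$Q\ge-2E\ge c\Big(\sum_{j=1}^p\Lambda_{2j-1}\Lambda_{2j}+\sum_{i>2p}\Lambda_i^2\Big)\quad\hbox{on }K.$$
Thus $\Lambda_1\cdots\Lambda_k\le CQ^{k/2}$ and $\Psi\ge\frac12Q-\frac k2\log Q-C$. This proves (P1).

\subsection{Proof of (P2)}
We set $\Lambda_1=1$ and use \eqref{Einv}. This expression is invariant under translations of $\zeta$, so for the moment we allow $\zeta_i=0$. We construct compact manifolds with corners $\Sigma_j$ of dimension $(j-1)(2D-1)$, $j=1,\dots,p$. They parametrize distinct points $\zeta_2=0,\zeta_3,\dots,\zeta_{2j}$ with positive weights, in such a way that:
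\begin{itemize}
\item[(a)] the energy \eqref{Einv} of these points is positive on $\partial\Sigma_j$;
\item[(b)] exactly one parameter gives points in decreasing order on $\R e_1$ with $\mu_{2l-1}=\mu_{2l}$ for $2\le l\le j$, and it is an interior, regular solution of these equations.
\end{itemize}

Let $\Sigma_1$ be a point, with $\mu_2=1$. Given $\Sigma_{j-1}$, put
$$P_z(y)=1+\sum_{i=2}^{2j-2}a_i\mu_i|y-\zeta_i|^{-s},\qquad z\in\Sigma_{j-1}.$$
Choose $R$ large and $\rho$ small, uniformly in $z$, so that the balls $B_{2\rho}(\zeta_i)$ are disjoint and lie in $B_R$. We also require $P_z\ge\frac12$ on $\partial B_R$ and $a_iP_z\ge\frac12$ on $\partial B_\rho(\zeta_i)$. Define
$$\Sigma_j=\Big\{(z,y,\omega):\ z\in\Sigma_{j-1},\ y\in\overline B_R\setminus\bigcup_iB_\rho(\zeta_i),\ \omega\in S^{D-1}\Big\}.$$
The two new points and their positive weights are determined by
$$\zeta_{2j-1}=y,\quad\zeta_{2j}=y-\eta\omega,\quad\mu_{2j-1}-\mu_{2j}=MP_z(y),\quad\mu_{2j-1}\mu_{2j}=\eta^{s+1}.$$
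As $\eta\to0$ the new energy tends uniformly to $E(z)+MP_z(y)^2$. On $\partial\Sigma_j$ either $E(z)>0$ or $|P_z(y)|\ge\frac12$. So (a) holds if we take first $M$ large and then $\eta$ small.

The conditions in (b) determine $z$ and give $\omega=e_1$. They also require $y$ to be a zero of $P_z$ on the axis, to the left of $\zeta_{2j-2}$. On this half-line $P_z$ decreases from $1$ to $-\infty$, because the point $\zeta_2$ and each earlier pair contribute a negative derivative. The zero is therefore unique and simple, and it lies in the allowed region. The linearized equations are triangular in $z,y,\omega$, and (b) follows.

Next we add the points $\zeta_i=\zeta_{2p-1}+\rho_i\omega_i$ for $i>2p$. Here $\omega_i\in S^{D-1}$ are new parameters and the $\rho_i$ are small distinct constants. We give each of these points the weight $\eta'$ and increase $\mu_{2p-1}$ by $(k-2p)\eta'$. For small $\eta'$ the energy stays positive on the boundary. Finally we translate all $\zeta_i$ by $R'\omega_0$, with $\omega_0\in S^{D-1}$ and $R'$ so large that no point can reach the origin. We put $\xi_1=0$.

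The resulting family is parametrized by
$$\Sigma=\Sigma_p\times(S^{D-1})^{k-2p+1},\qquad\dim\Sigma=k(D+1)-\dim K.$$
It has $E\ge c>0$ on $\partial\Sigma$. It meets $K_\infty$ only at the parameter from (b), with $\omega_0=e_1$ and $\omega_i=e_{i-2p+1}$, and the intersection is transversal. If $D=1$ we keep only the component containing this parameter.

Fix $\xi_*\in\Omega$, with $\xi_*\in\Gamma$ if $D=1$. We obtain $\gamma$ by composing the family with $(\Lambda,\xi)\mapsto(T\lambda^\sigma\Lambda,\xi_*+\lambda\xi)$. For small fixed $\lambda$ the image lies in $\M_*$, and on $\partial\Sigma$
$$\Psi\le-(c-C\lambda^s)T^2-k\log(T\lambda^\sigma)+C\to-\infty\quad\hbox{as }T\to\infty.$$
This proves (P2).

\subsection{Proof of (P3)}
We first describe the Palais--Smale sequences which do not converge.

\begin{lemma}\label{ps}
Let $\tau_n\to\tau\in[0,1)$ and let $z_n\in\M$ have no convergent subsequence. Assume that $\Psi_{\tau_n}(z_n)$ is bounded and $\|d\Psi_{\tau_n}(z_n)\|\to0$. Then one of the following holds.
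\begin{itemize}
\item[(I)] After rescaling, Lemma \ref{blow} applies to some of the points, with the weights \eqref{yh} below, and yields a $\tau$-balanced configuration.
\item[(II)] For some choice of signs, $Q_\tau$ has a critical point, either with fewer than $k$ points in $\Omega$ or with at most $k$ points in a half-space.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d_i=\dist(\xi_i,\partial\Omega)$ and
$$S=1+\sum_i\Lambda_i^2d_i^{-s}+\sum_{i<j}\Lambda_i\Lambda_jr_{ij}^{-s},\qquad\delta_i=(\Lambda_i^2/S)^{1/s},\qquad e=\lim\frac1S.$$
Then $\delta_i\le d_i$ and $x_{ij}=r_{ij}^2/(\delta_i\delta_j)\ge1$. Set
\begin{equation}\label{yh}
y_{ij}=(a_ia_j-\tau_n)x_{ij}^{-\sigma},\qquad h_{ij}=a_ia_j(\delta_i\delta_j)^\sigma H(\xi_i,\xi_j).
\end{equation}

Say that $i$ and $j$ are in the same \emph{class} if $r_{ij}=O(\min\{d_i,d_j\})$. Between different classes $x_{ij}\ge r_{ij}^2/(d_id_j)\to\infty$, so $y_{ij},h_{ij}\to0$. We study one class at a time. If its distances $d_i$ tend to zero, we rescale lengths by one of them, so that $\Omega$ tends to a half-space. In either case the points converge in the interior of the limit domain, the $\delta_i$ converge, and $H$ converges smoothly by Lemma \ref{green}.

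Dividing the derivatives of $\Psi_{\tau_n}$ by $S$, we obtain, with sums over the class,
\begin{gather}
\sum_jh_{ij}-\sum_{j\ne i}y_{ij}\to e,\label{e1}\\
s\sum_{i<j}y_{ij}\frac{(X_i-X_j)\cdot(\xi_i-\xi_j)}{r_{ij}^2}+\sum_{i,j}h_{ij}\nabla_x\log H(\xi_i,\xi_j)\cdot X_i\to0.\label{e2}
\end{gather}
Here $X$ is any bounded field with $|X_i-X_j|\le Cr_{ij}$. Such a field, extended by zero to the other classes, has bounded length in our metric. Note that $h_{ij}\to0$ if $i$ or $j$ is light.

\medskip
\noindent{\bf Case 1: $e=0$.}
Relations \eqref{e1} and \eqref{e2} imply \eqref{abal}. So (I) holds if some class has an active pair with $r_{ij}\to0$. Otherwise every term involving a light index tends to zero. By the definition of $S$, some class then contains a heavy point. Use \eqref{e1}, and \eqref{e2} with fields that are constant near each limit point. They show that the heavy points of this class converge to a critical point of $Q_\tau$ in the limit domain.

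If this domain is $\Omega$ and all $k$ points are heavy, then every $\Lambda_i\to\infty$. Differentiation along $\sum\Lambda_i\partial_{\Lambda_i}$ gives $Q_{\tau_n}(z_n)\to k$. So $\Psi_{\tau_n}(z_n)\to-\infty$, which is excluded. Thus (II) holds.

\medskip
\noindent{\bf Case 2: $e>0$.}
Suppose that $i$ is light. Let $\rho$ be the smaller of $1$ and the distance from $\xi_i$ to the heavy points of its class. The set $A=\{j:r_{ij}=o(\rho)\}$ contains $i$ and consists of light indices. Use \eqref{e2} with $X_j=\xi_j-\xi_i$ on $A$ and $X_j=0$ elsewhere. It shows that the sum of the weights of the pairs inside $A$ tends to zero.

We claim that also $\sum_{j\in A,\,l\notin A}y_{jl}\to0$. If $\rho\not\to0$, all these $x_{jl}$ tend to infinity. If $\rho\to0$, let $o$ be the nearest heavy index. For $j\in A$ and $l\notin A\cup\{o\}$, the inequalities $x_{oj},x_{ol}\ge1$ give
$$\delta_j\le C\rho^2,\qquad\delta_l\le Cr_{ol}^2\le Cr_{jl}^2.$$
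Hence $x_{jl}\to\infty$. Now \eqref{e2}, with $X_j=\xi_i-\xi_o$ on $A$ and $X_j=0$ elsewhere, gives $\sum_{j\in A}y_{jo}\to0$. This proves the claim. Adding \eqref{e1} over $A$ we get $e=0$, a contradiction.

So all indices are heavy. The limit of each class satisfies $\nabla_\xi Q_\tau=0$ by \eqref{e2}, and $Q_\tau>0$ by \eqref{e1}. In a half-space this is impossible, since $Q_\tau$ is homogeneous of degree $-s$ under dilations about a boundary point. Therefore $z_n$ converges in $\M$, contrary to our assumption.
\end{proof}

In alternative (I), the stress equations say that the configuration is critical for $\sum_{i<j}(a_ia_j-\tau)x_{ij}^{-\sigma}$ on a product of light cones. The critical value is zero by homogeneity. In alternative (II) there are at least two points, and again $Q_\tau=0$. Thus $\tau$ is a critical value of one of finitely many smooth functions of the form
$$\frac{\sum_{i<j}a_ia_jx_{ij}^{-\sigma}}{\sum_{i<j}x_{ij}^{-\sigma}}\qquad\hbox{or}\qquad\frac{-Q}{2\sum_{i<j}\Lambda_i\Lambda_jr_{ij}^{-s}}.$$
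The gradient of $\Psi_\tau$ is tangent to $\M_*$, so Sard's theorem proves the first part of (P3).

If the second part fails, Lemma \ref{ps} applies with $\tau=0$ to critical points $z_n\in\M_*$ of coindex at most $\dim K$. Alternative (II) is ruled out by (R$_k$) and Lemma \ref{generic}(i). Alternative (I) is ruled out by Proposition \ref{main}(i) if $D=1$, and by Proposition \ref{main}(ii) if $k\le6$.

It remains to consider (I) when $D=N\ge N_k$ and $k\ge7$. Now $\nu(W)\ge2$ by Proposition \ref{main}(iii). Take $u^1,u^2$ and $L$ from Lemma \ref{blow}(b). For $b_1,b_2\in L^\perp$ put $X_i=u_i^1b_1+u_i^2b_2$ on the class in question, and $X_i=0$ on the others. Since $X\to0$ in the variables of the class, the terms containing $H$ contribute $o(1)$ to the second derivative of $\Psi_{\tau_n}/S$ along $\xi+tX$. This derivative is therefore
$$\sum_{i<j}y_{ij}\bigg(s\frac{|X_i-X_j|^2}{r_{ij}^2}-s(s+2)\frac{\big((X_i-X_j)\cdot(\xi_i-\xi_j)\big)^2}{r_{ij}^4}\bigg)+o(1).$$
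By Lemma \ref{blow}(b) it tends to $s(|b_1|^2+|b_2|^2)$. Hence for large $n$ the coindex of $z_n$ is at least $2(N-k+1)$. As $N\ge4k$, this exceeds $N+2k-p=\dim K$. This contradiction proves (P3), and with it Theorems \ref{th1} and \ref{th2}.

\appendix
\section{The Green's function and null configurations}

We assume (A1) and write $d(x)=\dist(x,\partial\Omega)$.

\begin{lemma}\label{green}
The kernel $H$ is positive semidefinite, and
$$0<H(x,y)<|x-y|^{-s},\qquad H(x,x)\asymp d(x)^{-s},\qquad|\nabla_x\log H(x,y)|\le C/d(x).$$
If $d=d(x_n)\to0$, then along a subsequence $d^sH(x_n+dx,x_n+dy)$ converges, locally with all derivatives, to the function $H$ of a half-space.
\end{lemma}

\begin{proof}
Let $\omega_x$ be the harmonic measure of $\Omega$ at $x$. Then
$$H(x,y)=\iint|z-z'|^{-s}\,d\omega_x(z)\,d\omega_y(z'),$$
and the Newtonian kernel is positive definite. The first and third estimates follow from the maximum principle and Harnack's inequality. Near the boundary, $H(x,y)=(1+O(d(x)))|\bar x-y|^{-s}$ uniformly in $y\in\Omega$, where $\bar x$ is the reflection of $x$ across $\partial\Omega$ \cite[Lemma A.1]{bdp}. Together with harmonicity this gives the remaining assertions.
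\end{proof}

\begin{lemma}\label{generic}
\begin{itemize}
\item[(i)] Star-shaped domains and half-spaces have no null configuration.
\item[(ii)] If $\partial\Omega$ is smooth, then $\Omega_t=\{x\in\Omega:d(x)>t\}$ has no null configuration for almost every small $t>0$.
\item[(iii)] Under {\rm(A3)} there is no null configuration on $\Gamma$ with at most three points.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=\sum q_iG(\cdot,\xi_i)$ with $q\ne0$, and let $\mathbf n$ be the outer normal. By unique continuation, $\partial_{\mathbf n}P$ does not vanish on any open subset of the boundary.

(i) Choose the origin so that $x\cdot\mathbf n\ge0$ on the boundary, with strict inequality somewhere. The Poho\v zaev field $(x\cdot\nabla P+\sigma P)\nabla P-\frac12|\nabla P|^2x$ is divergence free away from the poles. Under \eqref{null} its flux through small spheres about the poles tends to zero. In a half-space so does its flux through large half-spheres. Hence $\int_{\partial\Omega}(\partial_{\mathbf n}P)^2\,x\cdot\mathbf n=0$, a contradiction.

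(ii) Fix the number of points. The function $Q$ of $\Omega_t$ is smooth in $(t,q,\xi)$, and Hadamard's formula gives
$$\partial_tQ=c\int_{\partial\Omega_t}(\partial_{\mathbf n}P)^2>0.$$
So $\{Q=0\}$ is a smooth hypersurface. Null configurations lie on it by homogeneity, and they are critical points of the function $t$ restricted to it. Sard's theorem gives the claim.

(iii) If a sign occurs only at the index $i$, the regular part of $P$ at $\xi_i$ has the sign of $-q_i$, against \eqref{null}. So there are two or three charges, all of one sign. By $\nabla_\xi Q=0$ and the second condition in (A3), the derivative of $H(x,x)$ along $\Gamma$ is positive at the leftmost point and negative at the rightmost one. This contradicts convexity.
\end{proof}

\end{document}
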